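# A short proof of the competitive ratios for online p-mean welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Lee, Shu and Wang determined, up to lower-order factors, the optimal competitive ratio for online $p$-mean welfare maximization for every $p\in[-\infty,1]$. We give a short, self-contained proof of their upper and lower bounds. For $p\le-1$, a counting argument that does not involve $p$ replaces the threshold analysis. All lower bounds come from one triangular construction. The proof also closes the $\log\log n$ gap around Nash welfare.

## 1. Introduction

There are $n\ge2$ agents. Divisible goods $t=1,\dots,T$ arrive one at a time. Agent $a$ has value $v_{at}\ge0$ for good $t$, and $\sum_t v_{at}=1$. On seeing good $t$, an online algorithm irrevocably chooses shares $x_{at}\ge0$ with $\sum_a x_{at}\le1$. Agent $a$ obtains utility $u_a=\sum_t v_{at}x_{at}$. The objective is

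$$M_p(u)=\Big(\frac1n\sum_a u_a^p\Big)^{1/p},\qquad -\infty\le p\le1,$$

where $M_0$ is the geometric mean and $M_{-\infty}$ is the minimum.

An algorithm is $\Gamma$-competitive if $M_p(w)\le\Gamma\cdot\mathbb E\,M_p(u)$ for every instance and every utility vector $w$ achievable offline. Let $\Gamma_p$ be the optimal ratio. Throughout, $q=-p$.

### Previous results

Barman, Khan and Maiti [3] introduced the problem. Their bounds left polynomial gaps for constant $p<0$. For $p=0$, Banerjee, Gkatzelis, Gorokh and Jin [2] achieved $O(\log n)$ and ruled out $O(\log^{1-\varepsilon}n)$. They also gave a $\sqrt n$-type lower bound for $p=-\infty$. For $p>0$, the work of Devanur and Jain [4] gives $\Gamma_p\le1/p$.

The best general result I know, and the only proof of the full characterization, is due to Huang, Lee, Shu and Wang [5]. Besides $1/p$, their upper bounds are:

- $O(n^{|p|}\log n)$ for $|p|=o(1)$;
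- $O\big((n^q\log n)^{1/(1+q)}\big)$ for $\Omega(1)\le q\le1$;
- $O(\sqrt{n\log n})$ for $q\ge1$.

Their lower bounds are:

- $\Omega(1/p)$ for $p\ge\log\log n/\log n$, and $\Omega(\log n/\log\log n)$ for smaller $p$;
- $n^{q-o(q)}$ for $\omega(\log\log n/\log n)\le q\le o(1)$;
- $n^{q/(1+q)-o(1)}$ for $\Omega(1)\le q\le1$;
- $n^{1/2-o(1)}$ for $q\ge1$.

The lower bounds use *binary* instances: each good has a size $s$ and is worth $s$ or $0$ to each agent.

### The theorem

Put $L=\ln(n+1)$, $H=\sum_{j=1}^n1/j$ and $K=\lceil\sqrt{2nL}\,\rceil$.

**Theorem.**

**(a)** For $0<p\le1$, we have $\Gamma_p\le1/p$.

**(b)** One deterministic algorithm, which does not know $p$, has competitive ratio at most

$$3(n+1)^pL\quad(0\le p\le1),\qquad 3(n^qL)^{1/(1+q)}\quad(0<q\le1),\qquad 6K\quad(1\le q\le\infty).$$

**(c)** For $-\infty\le p<0$, with $\rho=\min(q,1)$,

$$\Gamma_p\ge\frac{\rho}{6H^2}\,n^{\rho/(1+\rho)}.$$

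**(d)** We have $\Gamma_p\ge\mu/450$, where $\mu=\min(1/p,\ln n)$ for $p>0$ and $\mu=\ln n$ for $p\le0$.

Parts (c) and (d) hold for randomized algorithms and binary instances.

The theorem implies every bound of [5] listed above. To obtain $n^{q-o(q)}$ from (c), note that in the relevant range $q/(1+q)=q-o(q)$ and $H^2/q=O(\log^3n)=n^{o(q)}$. The other implications are immediate.

### What is new

| Bound | Proof in [5] | Proof here |
|---|---|---|
| Upper, $p\ge-1$ | Three arguments: Fenchel duality; an auxiliary allocation; two lemmas on bad agents and a tail integral | One greedy lemma and the power mean inequality |
| Upper, $p\le-1$ | A Hölder bound on critical agents, a $p$-dependent threshold, a continuous-time invariant and a tail integral | One counting lemma, independent of $p$ |
| Lower, $p<0$ | A two-parameter family with group sizes given by a linear system, analyzed in three regimes | One triangular instance with equal steps |
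| Lower, $p$ near or above $0$ | Repeated regrouping and an exceptional class whose weight must be estimated | Disjoint copies of one triangular instance |

Part (d) is also stronger than the earlier bounds. With (a) and (b), it gives $\Gamma_p=\Theta(\log n)$ for $|p|\le1/\ln n$ and $\Gamma_p=\Theta(1/p)$ for $p\ge1/\ln n$. Section 5, which is not needed for the theorem, removes all logarithmic factors for each fixed $p\in(-1,0)$.

Several ingredients are borrowed, and all of them are proved below.

- Nash greedy with a uniform reserve, and its potential inequality, come from [2]; see also [1]. Lemma 1 is a common form of this inequality, the "Fundamental Lemma" of [5], and the greedy bound from [4].
- Helping endangered agents comes from [3]. Scoring agents by utility plus scaled remaining value comes from [5]. Our rule for using the scores differs from their Mixed Greedy.
- Writing a ratio of means as a weighted mean appears in [5], with weights taken from the benchmark. Our upper bounds take the weights from the algorithm.
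- Triangular instances go back to [6]. Their use in blocks, followed by goods that restore normalization, follows [2, 5].

## 2. Power means

The function $M_p$ is symmetric, nondecreasing, homogeneous and concave. Given finite $p$ and a positive vector $y$, define the probability weights

$$\lambda_a=\frac{y_a^p}{\sum_b y_b^p}=\frac1n\Big(\frac{y_a}{M_p(y)}\Big)^p.$$

For $z\ge0$, the ratio $M_p(z)/M_p(y)$ is exactly the $\lambda$-weighted $p$-mean of the numbers $z_a/y_a$. The power mean inequality therefore gives

$$\frac{M_p(z)}{M_p(y)}\le\Big(\sum_a\lambda_a\,(z_a/y_a)^\sigma\Big)^{1/\sigma}\qquad(\sigma\ge p,\ \sigma>0).\tag{1}$$

## 3. Upper bounds

Fix an optimal offline allocation $x^*$. Let $w_a(t)$ be agent $a$'s utility under $x^*$ from the first $t$ goods, and put $w_a=w_a(T)\le1$.

### 3.1 Greedy

Let $f$ be increasing, concave and differentiable. The *$f$-greedy rule started at $c$* keeps numbers $g_a(t)$, with $g_a(0)=c$. It chooses the shares $x_{at}$ of good $t$ to maximize $\sum_a f(g_a(t))$, where

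$$g_a(t)=g_a(t-1)+v_{at}x_{at}.$$

Write $g_a=g_a(T)$.

**Lemma 1.** For every $t$,
$$\sum_a w_a(t)\,f'(g_a(t))\le\sum_a\big[f(g_a(t))-f(c)\big].$$

*Proof.* For each $s\le t$,

$$\begin{aligned}
\sum_a f'(g_a(t))\,v_{as}x^*_{as}
&\le\sum_a f'(g_a(s))\,v_{as}x^*_{as}\\
&\le\sum_a f'(g_a(s))\,v_{as}x_{as}\\
&\le\sum_a\big[f(g_a(s))-f(g_a(s-1))\big].
\end{aligned}$$

The three steps use that $f'$ is nonincreasing, the first-order optimality of the greedy shares, and concavity. Sum over $s$. ∎

**Proof of (a).** Take $f(z)=z^p$ and $c=0$. When $p<1$, the infinite derivative at $0$ forces $g_a(s)>0$ whenever $v_{as}>0$. So the proof of Lemma 1 applies after omitting the terms with $v_{as}=0$, and all final $g_a$ are positive. The lemma gives

$$\sum_a w_a g_a^{p-1}\le\frac1p\sum_a g_a^p.$$

By (1) with $y=g$ and $\sigma=1$, we get $M_p(w)/M_p(g)\le1/p$. When $p=1$, greedy is plainly optimal. ∎

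### 3.2 One algorithm for all p

Now take $f=\ln$ and $c=1/n$. This is *Nash greedy*. Since $1/n\le g_a(t)\le1+1/n$, Lemma 1 gives

$$\sum_a\frac{w_a(t)}{g_a(t)}\le nL\qquad\text{for every }t.\tag{2}$$

Let $r_a(t)=1-\sum_{s\le t}v_{as}$ be agent $a$'s value for the goods after $t$. Define the *score*

$$S_a(t)=g_a(t)+r_a(t)/K,$$

which can be computed when good $t$ arrives.

> **Algorithm.** Give each good $t$ the average of three allocations:
>
> 1. the uniform allocation;
> 2. the Nash greedy allocation, run on its own;
> 3. the *rescue* allocation, which gives a share $1/K$ to each of the $\min(K,n)$ agents with the lowest scores $S_a(t)$, breaking ties arbitrarily.

Agent $a$ receives utility $U_a/3$, where

$$U_a=g_a+\frac1K\sum_{t:\ a\text{ is rescued at }t}v_{at}.$$

**Proof of (b) for $p\ge-1$.** This case does not use the rescue allocation. Since $U\ge g$, it suffices to bound $R=M_p(w)/M_p(g)$. By (1) with $y=g$ and $\sigma=1$, followed by (2),

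$$R\le L\,\max_a\Big(\frac{g_a}{M_p(g)}\Big)^p.$$

If $p\ge0$, this is at most $(n+1)^pL$.

If $p=-q<0$, use $g_a\ge1/n$ and $M_p(g)=M_p(w)/R\le1/R$. These give $R\le L(n/R)^q$, that is, $R^{1+q}\le n^qL$. ∎

For $p\le-1$, we compare the numbers of poor agents directly.

**Lemma 2.** For every $\tau$,
$$\#\{a:U_a\le\tau\}\le2\,\#\{a:w_a\le K\tau\}.$$

*Proof.* Let $N$ be the left side. We may assume $N\ge1$. We may also assume $\tau<1/K$, since otherwise the right side is $2n$.

First we find a time $t$ at which at least $\max(N,K)$ agents have score at most $\tau$. If $N\ge K$, take $t=T$, because $S_a(T)=g_a\le U_a$.

If $N<K$, pick an agent $a$ with $U_a\le\tau$. It was not rescued at every step, since that would give $U_a\ge1/K$. Let $t$ be the last step at which it was not rescued. It was rescued at all later steps, so

$$S_a(t)=g_a(t)+r_a(t)/K\le U_a\le\tau.$$

The $K$ agents rescued at step $t$ have scores at most $S_a(t)$, as required.

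Now suppose an agent $b$ has $S_b(t)\le\tau$ but $w_b>K\tau$. Then

$$w_b(t)\ge w_b-r_b(t)>KS_b(t)-r_b(t)=Kg_b(t).$$

By (2), there are at most $nL/K\le K/2$ such agents. Hence at least $\max(N,K)-K/2\ge N/2$ agents have $w_b\le K\tau$. ∎

**Proof of (b) for $p\le-1$.** Sort $U$ and $w$ increasingly. Lemma 2 with $\tau=U_{(j)}$ gives

$$U_{(j)}\ge w_{(\lceil j/2\rceil)}/K.$$

For $q=\infty$, use $j=1$. For finite $q\ge1$, summing gives $\sum_aU_a^{-q}\le2K^q\sum_aw_a^{-q}$. In both cases $M_p(w)\le2K\,M_p(U)=6K\,M_p(U/3)$. ∎

## 4. Lower bounds

A *staircase* on $m$ agents, with sizes $s_1,\dots,s_m$, is defined as follows. Secretly rank the agents $1,\dots,m$ uniformly at random. Present goods in the order $j=m,m-1,\dots,1$, where good $j$ is worth $s_j$ to ranks $1,\dots,j$ and $0$ to everyone else.

When good $j$ arrives, the order of the $j$ interested agents is still uniform given everything the algorithm has seen. Each of these ranks therefore gets an expected share of at most $1/j$. Thus

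$$\mathbb E[\text{utility of rank }i\text{ from the staircase}]\le\sum_{j\ge i}\frac{s_j}{j}.\tag{3}$$

In each construction we divide the agents into classes of fixed sizes and give two fixed vectors $w$ and $z$, with $z$ constant on each class. They have these properties:

- up to relabelling the agents, utilities at least $w$ are always achievable offline;
- for any online algorithm, the expected average utility of each class is at most its value of $z$.

Averaging within classes cannot decrease the symmetric concave function $M_p$. Jensen's inequality then gives $\mathbb E\,M_p(u)\le M_p(z)$, so

$$\Gamma_p\ge M_p(w)/M_p(z).\tag{4}$$

Our vectors will not depend on $p$ once $p\le-1$. It is therefore enough to estimate this ratio for finite $p$; the case $p=-\infty$ follows by taking the limit.

### Proof of (c)

Let $k=\lceil(nH/\rho)^{1/(1+\rho)}\rceil$. Since $k\le2n^{1/(1+\rho)}H/\rho$ and $2e<6$, it suffices to prove

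$$\Gamma_p\ge\frac{n}{ekH}.$$

This is trivial if $k>n$, so assume $k\le n$.

*Instance.* Use one staircase on all $n$ agents, with $s_j=1/n$ for $j>k$, $s_k=k/n$, and $s_j=0$ for $j<k$. Then, for each rank $i>k$, present a private good worth $(i-1)/n$ to that agent alone. Every agent has total value $1$.

*Online.* Each rank is its own class. By (3), we can take $z_i=H/n$ for $i\le k$. Take $z_i=1$ otherwise. Then

$$\sum_i z_i^{-q}\ge k(n/H)^q.$$

*Offline.* Split the staircase equally among ranks $1,\dots,k$, and give the other agents their private goods. Then $w_i=1/k$ for $i\le k$ and $w_i=(i-1)/n$ otherwise. Hence

$$\sum_iw_i^{-q}=k^{1+q}(1+\delta),\qquad\text{where }\ \delta=\frac1k\sum_{j=k}^{n-1}\Big(\frac n{jk}\Big)^q.$$

*Comparison.* Each summand is at most $(n/j)k^{-\rho}$. For $q\le1$, this holds because $n/j\ge1$. For $q\ge1$, it holds because $jk\ge k^2\ge n$. So $\delta\le nH/k^{1+\rho}\le\rho\le q$, and (4) gives

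$$\Gamma_p\ge\frac n{kH}(1+\delta)^{-1/q}\ge\frac n{ekH}.\qquad∎$$

### Proof of (d)

We may assume $\mu\ge4$. Put $m=\lfloor\mu/2\rfloor$. Then $m\ge2$, $m\ge\mu/3$, $p\le1/m$, and $m^22^m\le e^{2m}\le n$.

*Instance.* Form $\lfloor n/m\rfloor\ge m2^m$ blocks of $m$ agents, leaving fewer than $m$ agents over. Present an independent staircase on each block, with $s_j=2^{-j}$.

Then present $m+1$ *top-up goods*. For each $j\le m$, one good is worth $2^{-j}$ to every agent who valued no staircase good of index $j$. The last good is worth $2^{-m}$ to everyone. Every agent now has total value $1$, and the sizes of the top-up goods sum to $1$.

Class $i$ consists of the agents of rank $i$. Put the leftover agents in class $m$. The class sizes satisfy $m2^m\le n_1\le\dots\le n_m$.

*Offline.* Give good $i$ of each staircase to its agent of rank $i$. Split the top-up goods equally among the leftover agents, if any; each gets at least $1/m\ge2^{-m}$. So we can take $w=2^{-i}$ on class $i$.

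*Online.* The top-up goods yield total utility at most $1$. By (3), the expected average utility of class $i$ is at most

$$\sum_{j\ge i}\frac{2^{-j}}j+\frac1{m2^m}\le\frac3i\,2^{-i}.$$

Take the right side as the value of $z$ on class $i$.

*Comparison.* Apply (1) with $y=w$ and $\sigma=1/2\ge p$:

$$\frac{M_p(z)}{M_p(w)}\le3\Big(\sum_{i=1}^m\frac{\Lambda_i}{\sqrt i}\Big)^2,$$

where the class weights $\Lambda_i$ are proportional to $n_i2^{-ip}$ and sum to $1$.

Since $p\le1/m$, we have $\Lambda_i\le2\Lambda_j$ whenever $i\le j$. Summing over $j\ge i$ gives $\Lambda_i\le4/m$ for $i\le m/2$. Therefore

$$\sum_i\frac{\Lambda_i}{\sqrt i}\le\frac4m\sum_{i\le m/2}\frac1{\sqrt i}+\sqrt{\frac2m}\le5\sqrt{\frac2m}.$$

By (4), $\Gamma_p\ge m/150\ge\mu/450$. ∎

This completes the proof of the theorem.

## 5. Complements

### Removing the logarithms

**Proposition.** For each fixed $0<q<1$, we have $\Gamma_{-q}=\Theta(n^{q/(1+q)})$.

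*Proof.* For the upper bound, average the uniform allocation with $f$-greedy, where $f(z)=-z^{-q}/q$ and $c=1/n$. The resulting utilities are $g/2$. Lemma 1 gives $\frac1n\sum_aw_ag_a^{-1-q}\le n^q/q$. By (1), the ratio $R=M_p(w)/M_p(g)$ satisfies

$$R\le(nM_p(g))^q/q\le(n/R)^q/q.$$

Thus $R^{1+q}\le n^q/q$.

For the lower bound, modify the instance of (c). Put $\beta=2/(1+q)$, so that $1<\beta<2$ and $\beta q<1$. Take

$$k=\lceil n^{1/(1+q)}\rceil,\qquad s_k=(k/n)^\beta,\qquad s_j=(j/n)^\beta-((j-1)/n)^\beta\quad(j>k).$$

The private good of rank $i>k$ is now worth $((i-1)/n)^\beta$. By (3), each rank $i\le k$ has expected utility at most

$$\frac1n+\frac{\beta}{n^\beta}\sum_{j\le n}j^{\beta-2}\le\frac Cn,\qquad\text{where }C=1+\frac\beta{\beta-1}.$$

The same offline allocation has $\delta=k^{-1-q}\sum_{j=k}^{n-1}(n/j)^{\beta q}\le1/(1-\beta q)$. Hence

$$\Gamma_{-q}\ge\frac n{kC}(1+\delta)^{-1/q}=\Omega(n^{q/(1+q)}).\qquad∎$$

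### The model variants in [5]

*Known, unequal totals.* Suppose the totals $V_a=\sum_tv_{at}$ are known. Run the algorithm on the values $v_{at}/V_a$. By monotonicity and homogeneity of $M_p$, the ratio grows by a factor of at most $\max_aV_a/\min_aV_a$.

*Continuous time.* Suppose values arrive as a piecewise constant flow. The lower bounds carry over, since discrete goods are a special case. Part (b) carries over with a loss of a factor $2$, as follows.

Put $\varepsilon=1/(6n)$. Cut the $i$-th constant piece into slices worth at most $\varepsilon2^{-i}$ to each agent. At the start of a slice, report the whole slice as one good, and use the resulting shares until the slice or the piece ends.

Only the last slice of each piece can end early, so each agent has at most $\varepsilon$ of fictitious reported value. Add a final fictitious good to make this exactly $\varepsilon$. All reported totals are then $1+\varepsilon$, so (b) applies after scaling. Each reported utility is at least $1/(3n)=2\varepsilon$, so at least half of it is real.
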